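\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\S\thesection-\alph{subsection}}

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\RR}{{\mathtt R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sx}{{\times}}
\newcommand{\so}{{\circ}}
\newcommand{\sg}{{>}}
\newcommand{\sk}{{<}}

\begin{document}
\title[Brundan's character formula for $\mathfrak q(n)$]{\boldmath
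A short proof of Brundan's character formula for the Lie superalgebra $\mathfrak q(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Finding the finite dimensional irreducible characters of a classical Lie
superalgebra is a problem that goes back to Kac \cite{K}. In type
$\mathfrak q(n)$, Sergeev \cite{S2} settled the polynomial case and Penkov
\cite{P1,P2} the typical and generic cases, before Penkov and Serganova
\cite{PS2,PS3} produced an algorithm valid for all highest weights. For
representations of the supergroup $Q(n)$, Brundan \cite{B1} then found a closed
formula for the multiplicities of the irreducible characters in certain Euler
characteristics. The inversion of this formula by Su and Zhang \cite{SZ}, and
its recent correction by Sergeev \cite{S3}, both take Brundan's theorem as their
starting point. The purpose of this article is to give a short and elementary
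proof of that theorem.

The proof in \cite{B1} constructs canonical bases and crystals for the quantum
group of type $\mathfrak b_\infty$ and matches them with injective
supermodules. At the critical step it quotes homomorphisms between Verma
supermodules from \cite[Proposition 2.1]{PS2}, which depend on the generic
character formula of \cite{P2}. We need none of this. We do keep Brundan's plan
of reducing every highest weight to a typical one by tensoring with the natural
representation $V$ and its dual. The difficulty then lies in ruling out one
particular highest weight vector in $V\otimes L(\la)$. A computation with the
odd Casimir operator shows that a highest weight vector of weight
$\la+\delta_s$ can exist only if $\la_s(\la_s+1)$ is a pole of one of the
rational functions
$$
\frac{1}{u-\la_r(\la_r+1)}\prod_{t<r}\frac{u-\la_t(\la_t-1)}{u-\la_t(\la_t+1)}
\qquad(r=1,\dots,n).
$$
In the case that matters, the pole cancels against a zero. The same computation
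gives the linkage principle, and after that the proof takes place in the
character ring.

To state the theorem, write $\Z^n_+$ for the set of weakly decreasing
$\la\in\Z^n$ in which no non-zero entry is repeated. Let $z(\la)$ and $h(\la)$
count the zero and the non-zero entries of $\la$, and let
$\delta_1,\dots,\delta_n$ be the standard basis of $\Z^n$. The irreducible
representations $L(\la)$ of $Q(n)$ are labelled by their highest weights
$\la\in\Z^n_+$, and we put $L_\la=\ch L(\la)$. The Euler characteristic attached
to $\mu\in\Z^n_+$ is the virtual character
$E_\mu=2^{\lceil h(\mu)/2\rceil}P_\mu$, where $P_\mu$ is Schur's $P$-function;
see \ref{pieri} and \ref{reps}. The decomposition numbers are defined by
$$
E_\mu=\sum_{\la\in\Z^n_+}d_{\mu,\la}L_\la .
$$
They form a unitriangular matrix, so they determine the irreducible characters.

\begin{MainTheorem}[Brundan]
Fix $\la\in\Z^n_+$ and a longest nested family of indices
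$r_1<\dots<r_p<s_p<\dots<s_1$ with $\la_{r_q}=-\la_{s_q}$ for every $q$. Call a
positive integer free if it is not among $|\la_1|,\dots,|\la_n|$ and has not yet
been used. Go through $q=1,\dots,p$ in turn, producing $k_q$ as follows.
\begin{itemize}
\item[(1)] When $\la_{r_q}>0$, use the least free integer exceeding $\la_{r_q}$,
and call it $\la_{r_q}+k_q$.
\item[(2)] When $\la_{r_q}=0$, use the two least free integers. Take $k_q$ to be
the smaller one for even $z(\la)$ and the larger one for odd $z(\la)$.
\end{itemize}
Let $\RR(\la)\subset\Z^n_+$ consist of the decreasing rearrangements of the
weights $\la+\sum_{q\in S}k_q(\delta_{r_q}-\delta_{s_q})$, for
$S\subseteq\{1,\dots,p\}$. Then
$$
d_{\mu,\la}=
\begin{cases}
2^{(z(\la)-z(\mu))/2}&\text{if $\mu\in\RR(\la)$,}\\
0&\text{if $\mu\notin\RR(\la)$.}
\end{cases}
$$
\end{MainTheorem}

In \S\ref{comb} we derive a recursion for the sets $\RR(\la)$ from the Pieri
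rule. The Casimir computation occupies \S\ref{cas}, and in \S\ref{cf} we show
that the decomposition numbers obey the same recursion. Only three things are
quoted: basic highest weight theory, the formula for $E_\mu$ just given, and
the Pieri rule for Hall--Littlewood polynomials.

Several of the ingredients are known, although we prove them all. The reduction
in \ref{step} is a shortened form of the one in \cite[\S3-e]{B1}, and the
argument for Lemma~\ref{block} comes from \cite[\S4-d]{B1}. The central
elements in \ref{centre} are Sergeev's \cite{S1}. Their eigenvalues are given
by the Perelomov--Popov type formula of Nazarov and of Brundan and Kleshchev,
see \cite{BK,GN}, and the recursion in Lemma~\ref{diag} is a form of that
calculation. The odd Casimir operator on $V\otimes M$ appears in \cite{HKS}.
Protsak \cite{Pr} read off minimal polynomials of simple highest weight modules
over classical Lie algebras from the poles of a resolvent, and
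Lemma~\ref{pole} adapts this idea to $\mathfrak q(n)$. Finally,
Corollary~\ref{nosing} is a special case of \cite[Theorem C]{KS}, which
Kleshchev and Shchigolev obtain from their theory of lowering operators. Our
contribution is the observation that this case follows from one cancelled pole,
and that together with the Pieri rule it is enough for the whole theorem.

\vspace{1mm}
\noindent{\em Notation.}
The ground field is $\C$. The letters $a,b,r,s,t$ denote elements of
$\{1,\dots,n\}$, and $\leq$ is the dominance order on $\Z^n$. We write
$[\,.\,,.\,]$ for the supercommutator, and we allow isomorphisms of supermodules
to be odd. For $\la\in\Z^n$ we put $\la^*=(-\la_n,\dots,-\la_1)$ and
$x^\la=x_1^{\la_1}\cdots x_n^{\la_n}$.

\section{Schur's $P$-functions}\label{comb}

\subsection{Weight diagrams}\label{diagrams}
Following \cite{BS,SZ}, we draw $\la\in\Z^n_+$ by placing a symbol at each
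position $i=1,2,\dots$. The symbol is $\sx$ if both $i$ and $-i$ are entries of
$\la$, it is $\sg$ if only $i$ is, $\sk$ if only $-i$ is, and $\so$ if neither
is. The remaining entries are zeros, so the diagram determines $\la$. Passing to
$\la^*$ interchanges $\sg$ and $\sk$.

In the free abelian group on $\eps_1,\eps_2,\dots$, put $\eps_0=0$ and
$\eps_{-i}=-\eps_i$, and define
$$
\wt(\la)=\eps_{\la_1}+\dots+\eps_{\la_n}\qquad(\la\in\Z^n).
$$
For $\la\in\Z^n_+$, this records exactly the positions of the symbols $\sg$ and
$\sk$. So it determines the degree of atypicality
$$
\#\la=z(\la)+2\cdot(\text{number of crosses}),
$$
and hence the parity of $z(\la)$. If $\#\la\leq1$, it determines $\la$ itself.

Rules (1) and (2) of the Main Theorem now read as follows. Working from right to
left, join each cross to the nearest circle on its right that is not yet joined
to anything. Let $o_1<o_2<\cdots$ be the positions of the circles left over, and
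{\em mark} $o_k$ if
\begin{equation}\label{mark}
k<z(\la)\quad\text{and}\quad k\not\equiv z(\la)\pmod 2.
\end{equation}
The elements of $\RR(\la)$ are obtained by swapping any set of crosses with the
circles joined to them, and turning any set of marked circles into crosses. In
particular $\wt$ is constant on $\RR(\la)$, and $\RR(\la^*)=\RR(\la)^*$.

\subsection{The Pieri rule}\label{pieri}
For $\mu\in\Z^n_+$, Schur's $P$-function is the Laurent polynomial
\begin{equation}\label{pdef}
P_\mu=\sum_{\ka}x^\ka\prod_{\substack{r,s\\ \ka_r>\ka_s}}\frac{x_r+x_s}{x_r-x_s},
\end{equation}
where $\ka$ runs over the distinct rearrangements of $\mu$. It is the
Hall--Littlewood polynomial $P_\mu(x;\tau)$ at $\tau=-1$, and it equals $x^\mu$
plus lower terms \cite[III.2]{M}. By (\ref{pdef}), inverting all the variables
takes $P_\mu$ to $P_{\mu^*}$.

The Pieri rule \cite[III(3.2)]{M} states that
$$
(x_1+\dots+x_n)P_\mu(x;\tau)=\sum_{\mu'}(1+\tau+\dots+\tau^{m-1})P_{\mu'}(x;\tau).
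$$
Here $\mu'$ runs over the weakly decreasing tuples that arise by raising one
entry of $\mu$ by $1$, and $m$ is the multiplicity of the new value in $\mu'$.
Negative entries cause no trouble, since adding $1$ to every entry multiplies
$P_\mu(x;\tau)$ by $x_1\cdots x_n$. Setting $\tau=-1$ gives the first half of
the next lemma, and inverting the variables gives the second.

\begin{Lemma}\label{pr}
For $\mu\in\Z^n_+$, the product $(x_1+\dots+x_n)P_\mu$ is the sum of the
$P_{\mu'}$ over all $\mu'\in\Z^n_+$ that arise by raising one entry of $\mu$ by
$1$, where $-1$ may be raised to $0$ only if $z(\mu)$ is even. The same holds
for $(x_1^{-1}+\dots+x_n^{-1})P_\mu$ with lowering in place of raising, where
$1$ may be lowered to $0$ only if $z(\mu)$ is even.
\end{Lemma}

Let $\K$ be the $\Q$-span of the $P_\mu$ for $\mu\in\Z^n_+$. Then
$\K=\bigoplus_\gamma\K_\gamma$, where $\K_\gamma$ is spanned by the $P_\mu$ with
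$\wt(\mu)=\gamma$.

\subsection{The reduction step}\label{step}
Given $\la\in\Z^n_+$, let $j$ be the position of its rightmost cross, or $j=0$
if it has none. Let $i\geq j$ be minimal such that position $i+1$ carries a
circle. The {\em complexity} of $\la$ is the pair $(\#\la,\,i-j)$, and we order
these pairs lexicographically.

For the rest of this subsection, assume that $\#\la\geq2$ and that position $i$
does not carry $\sk$. Then $i$ is an entry of $\la$, while $\pm(i+1)$ are not.
Let $\nu\in\Z^n_+$ be obtained by raising the first entry equal to $i$ to
$i+1$. There are three cases.
\begin{itemize}
\item[(A)] $i>j$. At positions $i,i+1$, we have $\sg\so$ in $\la$ and $\so\sg$ in $\nu$.
\item[(B)] $i=j>0$. At positions $i,i+1$, we have $\sx\so$ in $\la$ and $\sk\sg$ in $\nu$.
\item[(C)] $i=j=0$. At position $1$, we have $\so$ in $\la$ and $\sg$ in $\nu$.
Here $\la$ has no crosses and $z(\la)\geq2$.
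\end{itemize}
In (A), passing to $\nu$ preserves $\#\la$ and lowers $i-j$. In (B) and (C) it
lowers $\#\la$. So $\nu$ always has smaller complexity than $\la$.

Put $\beta=\wt(\la)$ and $\gamma=\wt(\nu)=\beta+\eps_{i+1}-\eps_i$. Define
$$
\Phi:\K_\beta\to\K_\gamma,\qquad \Psi:\K_\gamma\to\K_\beta
$$
by multiplying by $x_1+\dots+x_n$ and by $x_1^{-1}+\dots+x_n^{-1}$,
respectively, and then projecting to the indicated summand of $\K$.

\begin{Lemma}\label{rec}
\begin{itemize}
\item[(i)] $\Phi P_\la=P_\nu$, and $\Phi\Psi$ is a scalar operator on $\K_\gamma$.
\item[(ii)] If $\wt(\mu)=\beta$, then $\Phi P_\mu$ is either zero or a single
$P_{\mu'}$. We have $\mu\in\RR(\la)$ if and only if $\Phi P_\mu=P_{\mu'}$ with
$\mu'\in\RR(\nu)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The only raisings that change $\wt$ by $\eps_{i+1}-\eps_i$ are $i\mapsto i+1$
and $-i-1\mapsto-i$. So $\Phi$ and $\Psi$ alter diagrams only at positions
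$i,i+1$, or only at position $1$ in case (C). Denote $P_\mu$ by its symbols at
these positions, in brackets. Lemma~\ref{pr} gives the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{(A)}&\Phi[\sg\so]=[\so\sg],\ \ \Phi[\sg\sx]=[\sx\sg]&\Psi=\Phi^{-1}\\\hline
\text{(B)}&\Phi[\sx\so]=\Phi[\so\sx]=[\sk\sg]&\Psi[\sk\sg]=[\sx\so]+[\so\sx]\\
&\Phi[\so\so]=\Phi[\sx\sx]=0&\\\hline
\text{(C), $z(\la)$ even}&\Phi[\so]=\Phi[\sx]=[\sg]&\Psi[\sg]=[\sx]\\\hline
\text{(C), $z(\la)$ odd}&\Phi[\so]=[\sg],\ \ \Phi[\sx]=0&\Psi[\sg]=[\so]+[\sx]
\end{array}
$$
In case (C) there may be no zero entry available to move. This affects only the
value of $\Phi[\so]$ for even $z(\la)$ and the term $[\sx]$ of $\Psi[\sg]$ for
odd $z(\la)$, which are then read as $0$. Thus $\Phi\Psi=2$ in case (B) and
$\Phi\Psi=1$ otherwise. This proves (i) and the first sentence of (ii). For the
second sentence we compare the table with \ref{diagrams}.

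(A) The construction of $\RR(\la)$ ignores the symbols $\sg$ and $\sk$. So
interchanging positions $i$ and $i+1$ carries $\RR(\la)$ onto $\RR(\nu)$.

(B) The cross at $i$ is treated first, and it is joined to $i+1$. The rest of
the construction is the same for $\la$ as for $\nu$. So $\RR(\la)$ arises from
$\RR(\nu)$ by replacing $\sk\sg$ with either $\sx\so$ or $\so\sx$.

(C) If the circles of $\la$ are at $1=o_1<o_2<\cdots$, then those of $\nu$ are
at $o_2<o_3<\cdots$, and $z(\nu)=z(\la)-1$. By (\ref{mark}), the two weights
have the same marked positions, except that position $1$ is marked for $\la$
when $z(\la)$ is even. So $\RR(\la)$ arises from $\RR(\nu)$ by replacing $\sg$
at position $1$ with $\so$ for odd $z(\la)$, and with either $\so$ or $\sx$ for
even $z(\la)$.
\end{proof}

\section{The odd Casimir operator}\label{cas}

\subsection{\boldmath Representations of $Q(n)$}\label{reps}
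The Lie superalgebra $\g=\mathfrak q(n)$ has a basis of even elements $e_{a,b}$
and odd elements $e'_{a,b}$, with
\begin{align*}
[e_{a,b},e_{r,s}]&=\delta_{b,r}e_{a,s}-\delta_{a,s}e_{r,b},\\
[e_{a,b},e'_{r,s}]=[e'_{a,b},e_{r,s}]&=\delta_{b,r}e'_{a,s}-\delta_{a,s}e'_{r,b},\\
[e'_{a,b},e'_{r,s}]&=\delta_{b,r}e_{a,s}+\delta_{a,s}e_{r,b}.
\end{align*}
The basis elements with $a<b$, $a=b$ and $a>b$ span subalgebras $\nn$,
$\mathfrak h$ and $\nn^-$. Weights are taken with respect to
$e_{1,1},\dots,e_{n,n}$. Finite dimensional representations of $Q(n)$ are the
same as finite dimensional $\g$-supermodules that are sums of weight spaces with
weights in $\Z^n$.

We recall the basic highest weight theory from \cite{P1}; see also
\cite{BK,CW}. For each $\la\in\Z^n$ there is a unique irreducible
$\mathfrak h$-supermodule of weight $\la$, and its dimension is
$2^{\lceil h(\la)/2\rceil}$. Inducing it from $\mathfrak h\oplus\nn$ gives the
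Verma supermodule $M(\la)$, which has a unique irreducible quotient $L(\la)$.
The vectors of $L(\la)$ killed by $\nn$ are those of weight $\la$. The $L(\la)$
with $\la\in\Z^n_+$ are exactly the irreducible representations of $Q(n)$. For
these we normalize the characters by putting
$$
\ell_\la=2^{-\lceil h(\la)/2\rceil}L_\la=x^\la+\text{lower terms}.
$$
Characters are symmetric and duals of irreducibles are irreducible, so inverting
the variables takes $\ell_\la$ to $\ell_{\la^*}$.

By definition, $E_\mu$ is the alternating sum of the characters of the
cohomology groups of a homogeneous vector bundle on a flag supervariety of
$Q(n)$. Thus it is a virtual character, and its value is
$2^{\lceil h(\mu)/2\rceil}P_\mu$ by \cite[Proposition 1]{PS1}; see also
\cite[\S4]{B2}. Hence
\begin{equation}\label{mdef}
P_\mu=\sum_{\la\in\Z^n_+}m_{\mu,\la}\ell_\la,\qquad\text{where}\quad
d_{\mu,\la}=2^{\lceil h(\mu)/2\rceil-\lceil h(\la)/2\rceil}m_{\mu,\la}.
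\end{equation}
Comparing leading terms gives $m_{\mu,\mu}=1$, and $m_{\mu,\la}=0$ unless
$\la\leq\mu$. Only finitely many elements of $\Z^n_+$ lie below a given one, so
the $\ell_\la$ form a second basis of $\K$.

\subsection{The Casimir matrix}\label{matrix}
Let $C=\C1\oplus\C c$ be the superalgebra with $c$ odd and $c^2=1$. In the
superalgebra $A=C\otimes U(\g)$, the element $c$ commutes with each $e_{a,b}$
and anticommutes with each $e'_{a,b}$. Write $I$ for the $n\times n$ identity
matrix and $I_{a,b}$ for the ordinary matrix units. The natural representation
$V$ is the space of columns $C^n$, on which $e_{a,b}$ and $e'_{a,b}$ act as
$I_{a,b}$ and $cI_{a,b}$. Its character is $2(x_1+\dots+x_n)$.

For a $\g$-supermodule $M$, let $N$ be the $A$-supermodule $C\otimes M$. Then
$V\otimes M$ is the space of columns $N^n$, on which $e_{a,b}$ and $e'_{a,b}$
act by the matrices
\begin{equation}\label{act}
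e_{a,b}I+I_{a,b}\qquad\text{and}\qquad e'_{a,b}I+cI_{a,b}.
\end{equation}
Call an $n\times n$ matrix $Y$ over $A$, with all entries of parity $|Y|$,
{\em invariant} if it supercommutes with the matrices (\ref{act}). Explicitly,
this means that
\begin{equation}\label{inv}
\begin{aligned}
{}[e_{a,b},Y_{r,s}]&=\delta_{b,s}Y_{r,a}-\delta_{a,r}Y_{b,s},\\
{}[e'_{a,b},Y_{r,s}]&=(-1)^{|Y|}\delta_{b,s}Y_{r,a}c-\delta_{a,r}cY_{b,s}.
\end{aligned}
\end{equation}
In particular $Y_{r,s}$ has weight $\delta_s-\delta_r$. The {\em odd Casimir
operator} is the matrix $\Omega$ with entries
$$
\Omega_{r,s}=ce_{s,r}-e'_{s,r}.
$$
It is invariant. Indeed, the first relation in (\ref{inv}) is immediate, and for
the second we have
$$
[e'_{a,b},\Omega_{r,s}]=-\delta_{b,s}(e_{a,r}+ce'_{a,r})-\delta_{a,r}(e_{s,b}-ce'_{s,b})
=-\delta_{b,s}\Omega_{r,a}c-\delta_{a,r}c\,\Omega_{b,s}.
$$
So all powers of $\Omega$ are invariant too. Since $(e'_{s,s})^2=e_{s,s}$, we
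also have
\begin{equation}\label{sq}
\Omega_{s,s}^2=e_{s,s}(e_{s,s}+1),\qquad[c,\Omega_{s,s}]=2e_{s,s}.
\end{equation}

Given $\la\in\Z^n$, define rational functions
\begin{equation}\label{rho}
\chi^\la_s(u)=\prod_{t\leq s}\frac{u-\la_t(\la_t-1)}{u-\la_t(\la_t+1)},\qquad
\rho^\la_s(u)=\frac{\chi^\la_{s-1}(u)}{u-\la_s(\la_s+1)},
\end{equation}
with $\chi_0^\la=1$, and expand $\rho^\la_s(u)=\sum_{k\geq0}\rho_{s,k}u^{-k-1}$.
As $\chi^\la_s-\chi^\la_{s-1}=2\la_s\rho^\la_s$, we have
\begin{equation}\label{tele}
\chi^\la_s(u)=1+2\sum_{t\leq s}\la_t\rho^\la_t(u).
\end{equation}
Substituting this into the definition of $\rho^\la_s(u)$ gives
\begin{equation}\label{recur}
\rho_{s,0}=1,\qquad
\rho_{s,k+1}=\la_s(\la_s+1)\rho_{s,k}+2\sum_{t<s}\la_t\rho_{t,k}.
\end{equation}

\begin{Lemma}\label{diag}
Let $M$ be $M(\la)$ or $L(\la)$, and let $N=C\otimes M$. On the highest weight
space $N_\la$, the diagonal entries $(\Omega^{2k})_{s,s}$ and
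$(\Omega^{2k+1})_{s,s}$ act as $\rho_{s,k}$ and $\rho_{s,k}\Omega_{s,s}$,
respectively.
\end{Lemma}

\begin{proof}
Let $Y$ be invariant and $v\in N_\la$. If $t>s$, then $Y_{t,s}v=0$ by weights.
If $t<s$, then $e_{t,s}$ and $e'_{t,s}$ kill $v$, so (\ref{inv}) gives
$$
\Omega_{s,t}Y_{t,s}v
=c(Y_{t,t}-Y_{s,s})v-\big((-1)^{|Y|}Y_{t,t}c-cY_{s,s}\big)v=[c,Y_{t,t}]v.
$$
Therefore, as operators on $N_\la$,
$$
(\Omega Y)_{s,s}=\Omega_{s,s}Y_{s,s}+\sum_{t<s}[c,Y_{t,t}].
$$
Now use induction on the exponent, starting from $\Omega^0=I$. For
$Y=\Omega^{2k}$, the $Y_{t,t}$ act as scalars, so the sum vanishes and we get
$\rho_{s,k}\Omega_{s,s}$. For $Y=\Omega^{2k+1}$, we get $\rho_{s,k+1}$ by
(\ref{sq}) and (\ref{recur}).
\end{proof}

\subsection{Central characters}\label{centre}
For $k\geq0$, let $Z_k=[c,T]$, where $T=\sum_tY_{t,t}$ and $Y=\Omega^{2k+1}$.
This is an even element of $U(\g)$, because $[c,y+cy']=2y'$ for all
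$y,y'\in U(\g)$.

\begin{Lemma}\label{link}
Each $Z_k$ is central in $U(\g)$ and acts on $M(\la)$ by a scalar. These scalars
determine $\wt(\la)$.
\end{Lemma}

\begin{proof}
By (\ref{inv}), we have $[e_{a,b},T]=0$ and $[e'_{a,b},T]=-[c,Y_{b,a}]$. Hence
$[e_{a,b},Z_k]=0$, and
$$
[e'_{a,b},Z_k]=[c,[c,Y_{b,a}]]=[c^2,Y_{b,a}]=0.
$$
By Lemma~\ref{diag} and (\ref{sq}), $Z_k$ acts as $2\sum_t\la_t\rho_{t,k}$ on
the highest weight space of $M(\la)$, and so on all of $M(\la)$. By
(\ref{tele}), these scalars determine $\chi^\la_n(u)$. Write
$\wt(\la)=\sum_{i\geq1}\gamma_i\eps_i$ and $\gamma_0=0$. For $i\geq0$, the order
of vanishing of $\chi^\la_n(u)$ at $u=i(i+1)$ is the number of entries equal to
$i+1$ or $-i$, minus the number equal to $i$ or $-i-1$. This is
$\gamma_{i+1}-\gamma_i$, so all the $\gamma_i$ are determined.
\end{proof}

\subsection{Singular vectors}\label{singular}
A non-zero weight vector is {\em singular} if it is killed by $\nn$.

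\begin{Lemma}\label{pole}
Suppose that $V\otimes L(\ka)$ contains a singular vector $w$ of weight $\nu$.
Then $\nu=\ka+\delta_s$ for some $s$, and $\ka_s(\ka_s+1)$ is a pole of at least
one of $\rho^\ka_1(u),\dots,\rho^\ka_n(u)$.
\end{Lemma}

\begin{proof}
Let $N=C\otimes L(\ka)$, so that $w$ is a column with entries
$w_t\in N_{\nu-\delta_t}$. Take $s$ maximal with $w_s\neq0$. By (\ref{act}),
$\nn$ kills $w_s$. Hence $w_s\in N_\ka$ and $\nu=\ka+\delta_s$.

Let $y\in N^n$ be any vector of weight $\nu$ killed by $\nn$. For $t>s$ we have
$y_t=0$ by weights. For $t<s$, (\ref{act}) gives $e_{t,s}y_t=-y_s$ and
$e'_{t,s}y_t=-cy_s$, so $\Omega_{s,t}y_t=0$. Thus
$(\Omega y)_s=\Omega_{s,s}y_s$. The vector $\Omega y$ again has weight $\nu$ and
is killed by $\nn$, so we can iterate. By (\ref{sq}), every polynomial $f$
therefore satisfies
\begin{equation}\label{eig}
(f(\Omega^2)w)_s=f\big(\ka_s(\ka_s+1)\big)\,w_s .
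\end{equation}

Take $f$ to be the least common denominator of the $\rho^\ka_t(u)$, and put
$Y=f(\Omega^2)$. By Lemma~\ref{diag}, $Y_{t,t}$ acts on $N_\ka$ as the
coefficient of $u^{-1}$ in $f(u)\rho^\ka_t(u)$, which is zero. The off-diagonal
entries of $Y$ have non-zero weight. So $Y$ maps $(N_\ka)^n$ into $(N_{<})^n$,
where $N_<$ is the sum of the weight spaces of $N$ other than $N_\ka$.

Now $(N_<)^n$ is stable under $\nn^-$, and $Y$ commutes with $\nn^-$. Moreover
$(N_\ka)^n=V\otimes L(\ka)_\ka$ generates $V\otimes L(\ka)$ under $\nn^-$,
because $L(\ka)_\ka$ generates $L(\ka)$. So $Y$ maps all of $N^n$ into
$(N_<)^n$. Both sides of (\ref{eig}) then lie in $N_<\cap N_\ka=0$, and
$f(\ka_s(\ka_s+1))=0$.
\end{proof}

\begin{Corollary}\label{nosing}
Let $\ka\in\Z^n_+$ and $i\geq0$, and suppose that $\ka_r=i+1$ and
$\ka_s=-i-1$. If $i>0$, suppose also that $i$ is not an entry of $\ka$. Then
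$V\otimes L(\ka)$ has no singular vector of weight $\ka+\delta_s$.
\end{Corollary}

\begin{proof}
We must show that no $\rho^\ka_t(u)$ has a pole at $\ka_s(\ka_s+1)=i(i+1)$. In
the product $\chi^\ka_{t-1}(u)$, discard the factors coming from zero entries,
since they equal $1$. After that, a denominator in $\rho^\ka_t(u)$ can vanish at
$i(i+1)$ in only two ways. Either $t\geq s$ and it comes from the entry $\ka_s$,
or $i=\ka_t=0$ and it is the factor $u-\ka_t(\ka_t+1)$. These cannot both
happen, so at most one denominator vanishes. In both cases $t>r$, so it cancels
against the numerator $u-\ka_r(\ka_r-1)=u-i(i+1)$.
\end{proof}

\section{Character formulae}\label{cf}

\subsection{Blocks}
We first check that the two bases of $\K$ give it the same grading.

\begin{Lemma}\label{block}
We have $m_{\mu,\la}=0$ unless $\wt(\mu)=\wt(\la)$. Hence the $\ell_\la$ with
$\wt(\la)=\gamma$ form a basis of $\K_\gamma$.
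\end{Lemma}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$, put
$$
D_S=\prod_{r<s\text{ in }S}\frac{1+x_s/x_r}{1-x_s/x_r},\qquad D=D_{\{1,\dots,n\}},
$$
expanded as power series in $x_2/x_1,\dots,x_n/x_{n-1}$. Say that a series has
{\em type} $\gamma$ if it involves only monomials $x^\ka$ with
$\wt(\ka)=\gamma$.

The Verma supermodule $M(\la)$ has character
$2^{\lceil h(\la)/2\rceil}x^\la D$. It has finite length, as it lies in category
$\mathcal O$ for the even part $\mathfrak{gl}(n)$ of $\g$. Its composition
factors are $L(\la)$, once, and various $L(\ka)$ with $\ka<\la$. These have
$\wt(\ka)=\wt(\la)$ by Lemma~\ref{link}. Inverting this unitriangular relation
writes $\ch L(\la)$ as a possibly infinite linear combination of the
$\ch M(\ka)$ with $\ka\leq\la$ and $\wt(\ka)=\wt(\la)$. So $\ell_\la/D$ has type
$\wt(\la)$.

Applied to the trivial representation of $Q(|S|)$, this shows that $1/D_S$ has
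type $0$. Now the term of (\ref{pdef}) indexed by $\ka$ is $\pm x^\ka D/D_S$,
where $S=\{r:\ka_r=0\}$. Since $x^\ka$ and $D_S$ involve disjoint sets of
variables, $P_\mu/D$ has type $\wt(\mu)$. Divide (\ref{mdef}) by $D$ and
separate the types. The first assertion follows from the linear independence of
the $\ell_\la$, and the second follows from the first by unitriangularity.
\end{proof}

\subsection{Translation}
Let $\la,\nu,i,\beta,\gamma,\Phi$ and $\Psi$ be as in \ref{step}. Up to a factor
of $2$, the maps $\Phi$ and $\Psi$ multiply by $\ch V$ and $\ch V^*$ and then
project. By Lemma~\ref{block}, their matrices in the bases of $\ell$'s therefore
have non-negative entries.

\begin{Theorem}\label{trans}
For $\mu\in\Z^n_+$ with $\wt(\mu)=\beta$, the coefficient of $\ell_\nu$ in
$\Phi P_\mu$ is $m_{\mu,\la}$.
\end{Theorem}

\begin{proof}
Suppose that $\wt(\ka)=\beta$ and that $\ell_\nu$ occurs in $\Phi\ell_\ka$. We
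claim that $\ka=\la$.

By assumption, $L(\nu)$ is a composition factor of $V\otimes L(\ka)$. Choose an
irreducible submodule $L(\nu')$ of the joint generalized eigenspace of the $Z_k$
in which this factor occurs. Then $\wt(\nu')=\gamma$ by Lemma~\ref{link}.
Adjunction gives a non-zero homomorphism $V^*\otimes L(\nu')\to L(\ka)$, so
$\ell_\ka$ occurs in $\Psi\ell_{\nu'}$. By non-negativity, $\ell_\nu$ occurs in
$\Phi\Psi\ell_{\nu'}$. But $\Phi\Psi$ is a scalar by Lemma~\ref{rec}(i), so
$\nu'=\nu$.

Thus $V\otimes L(\ka)$ has a singular vector of weight $\nu$, and
$\nu=\ka+\delta_s$ for some $s$ by Lemma~\ref{pole}. As
$\wt(\nu)-\wt(\ka)=\eps_{i+1}-\eps_i$, either $\nu_s=i+1$ or $\nu_s=-i$. In the
second case $\ka_s=-i-1$. Moreover $\ka$, like $\nu$, has the entry $i+1$, and
has no entry $i$ if $i>0$. This contradicts Corollary~\ref{nosing}. So
$\nu_s=i+1$ and $\ka=\la$, as claimed.

Apply $\Phi$ to (\ref{mdef}). By the claim, the coefficient of $\ell_\nu$ in
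$\Phi P_\mu$ is $\xi\, m_{\mu,\la}$, where $\xi$ is its coefficient in
$\Phi\ell_\la$. Taking $\mu=\la$ and using $\Phi P_\la=P_\nu$ shows that
$\xi=1$.
\end{proof}

\subsection{Proof of the Main Theorem}
If $\mu\in\RR(\la)$, then $h(\mu)-h(\la)=z(\la)-z(\mu)$ is even. So by
(\ref{mdef}) the Main Theorem is equivalent to the following statement.

\begin{Theorem}\label{final}
For $\la,\mu\in\Z^n_+$, we have $m_{\mu,\la}=1$ if $\mu\in\RR(\la)$, and
$m_{\mu,\la}=0$ otherwise.
\end{Theorem}

\begin{proof}
We use induction on the complexity of $\la$. By Lemma~\ref{block} we may assume
that $\wt(\mu)=\wt(\la)$. If $\#\la\leq1$, this forces $\mu=\la$, and the
assertion is clear.

Suppose that $\#\la\geq2$. Inverting the variables in (\ref{mdef}) gives
$m_{\mu^*,\la^*}=m_{\mu,\la}$. Also $\RR(\la^*)=\RR(\la)^*$, and $\la^*$ has the
same complexity as $\la$. So, after replacing $(\la,\mu)$ by $(\la^*,\mu^*)$ if
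necessary, we are in the situation of \ref{step}. By Theorem~\ref{trans},
$$
m_{\mu,\la}=
\begin{cases}
m_{\mu',\nu}&\text{if $\Phi P_\mu=P_{\mu'}$,}\\
0&\text{if $\Phi P_\mu=0$.}
\end{cases}
$$
As $\nu$ has smaller complexity, $m_{\mu',\nu}$ is $1$ for $\mu'\in\RR(\nu)$ and
$0$ otherwise. Lemma~\ref{rec}(ii) completes the proof.
\end{proof}

\begin{Example}
Take $\la=(3,1,0,0,-1)$, whose diagram is $\sx\,\so\,\sg\,\so\,\so\cdots$. The
induction passes through
\begin{gather*}
(3,2,0,0,-1),\quad(4,2,0,0,-1),\quad(4,3,0,0,-1),\\
(4,3,0,0,-2),\quad(4,3,1,0,-2).
\end{gather*}
The first step is of type (B), the last is of type (C), and the other three are
of type (A) or its dual. The cross of $\la$ is joined to position $2$, and
position $4$ is marked. So $L_\la$ occurs once in each of $E_{(3,1,0,0,-1)}$ and
$E_{(3,2,0,0,-2)}$, twice in each of $E_{(4,3,1,-1,-4)}$ and
$E_{(4,3,2,-2,-4)}$, and in no other $E_\mu$.
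\end{Example}

\end{document}
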